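\documentclass[reqno]{amsart}

\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of non-rigidity for free-by-cyclic groups]{A short proof that free-by-cyclic groups \\ are not relatively profinitely rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nyberg-Brodda has found groups $G_{p,q} \cong F_{2p} \rtimes \Z$, indexed by the units $q$ modulo $p$, which share one profinite completion although each determines $q$ up to sign. We give a short proof of this theorem. It uses no Bass--Serre theory: the groups are told apart by passing to a Fuchsian quotient and evaluating one relation in the Heisenberg group modulo $p$.
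\end{abstract}

\maketitle

\noindent Can two free-by-cyclic groups have the same finite quotients without being isomorphic? Bridson \& Reid \cite{BR} raised this question in 2015, and in July 2026 Nyberg-Brodda \cite{NB} showed that they can. The examples are the groups $G_{p,q}$ recalled in \S\ref{Subsec:groups}, and the result is as follows.

\begin{theorem*}[Nyberg-Brodda]
Let $p \geq 2$, and let $q$ and $r$ be integers coprime to $p$. Then:
\begin{enumerate}[label=\normalfont(\Roman*)]
\item the profinite completions of $G_{p,q}$ and $G_{p,r}$ are isomorphic;
\item $G_{p,q}$ is a semidirect product $F_{2p} \rtimes \Z$;
\item $G_{p,q}$ and $G_{p,r}$ are isomorphic exactly when $q \equiv \pm r \pmod{p}$.
\end{enumerate}
\end{theorem*}

For $p \geq 3$ this gives $\phi(p)/2$ different groups $F_{2p} \rtimes \Z$ with a common profinite completion. That number exceeds $1$ for $p = 5$ and for all $p \geq 7$, and it is unbounded.

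The purpose of this note is to give a simpler proof of the whole Theorem, for the same groups. The difficulty lies in (III). The proof in \cite{NB} regards $G_{p,q}$ as an HNN extension, computes centralizers from the action on the Bass--Serre tree, and deduces that an isomorphism must respect first the base group and then the associated subgroups. We bypass all of these steps by following the generators into a Fuchsian quotient, where centralizers are cyclic.

\section{Background and plan}

\subsection{Profinite rigidity}\label{Subsec:profinite}

Here a \textit{free-by-cyclic} group is a semidirect product $F_n \rtimes \Z$ with $F_n$ free of finite rank $n$. It is \textit{relatively profinitely rigid} if no other free-by-cyclic group has the same profinite completion. Before \cite{NB}, the results on this property were largely positive. Bridson, Reid \& Wilton \cite{BRW} studied the case $n=2$, Bridson \& Piwek \cite{BP} proved rigidity for groups with non-trivial center, and Hughes \& Kudlinska \cite{HK} obtained finiteness results for irreducible monodromies when the first Betti number is $1$. The only fact about completions that we need is that two finitely generated groups with the same finite quotients have isomorphic profinite completions \cite{DFPR}.

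\subsection{A Fuchsian group}\label{Subsec:fuchsian}

We write $[g,k] = gkg^{-1}k^{-1}$. For $p \geq 2$, the group
\begin{equation}\label{Eq:fuchsian}
\langle a, b, c, t \mid a^p = b^p = 1, \ [t,c] = ab \rangle
\end{equation}
is the orbifold fundamental group of a torus with two cone points of order $p$. This orbifold has Euler characteristic $2/p - 2 < 0$. By Poincar\'e's theorem, the group is therefore a discrete subgroup of $\PSL_2(\R)$, and its non-trivial point stabilizers in the hyperbolic plane are the conjugates of $\langle a \rangle$ and $\langle b \rangle$. We use two textbook consequences (see \cite[Chapters 2--4]{Katok}).
\begin{enumerate}[label=(F\arabic*)]
\item \textit{Every non-trivial element has cyclic centralizer.} Indeed, its centralizer in $\PSL_2(\R)$ is a line or a circle, and discrete subgroups of these are cyclic.
\item \textit{Every element of finite order is conjugate to a power of $a$ or of $b$.} Indeed, such an element fixes a point of the plane.
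\end{enumerate}

\subsection{The groups $G_{p,q}$}\label{Subsec:groups}

From now on $p \geq 2$, and $q, r$ are coprime to $p$. In \cite{NB}, the group $G_{p,q}$ is defined by the presentation
\[
\langle a,b,c,h,s \mid [h,a] = [h,b] = [h,c] = 1, \ a^p h^q = b^p h^{-q} = 1, \ s^{-1}cs = abc \rangle .
\]
We change generators. Since $p$ and $q$ are coprime, $\langle a, h \mid [h,a] = a^p h^q = 1 \rangle$ is infinite cyclic, with a generator $x$ such that $a = x^{-q}$ and $h = x^p$. Likewise $\langle b, h \mid [h,b] = b^p h^{-q} = 1 \rangle$ is infinite cyclic, with a generator $y$ such that $b = y^q$ and $h = y^p$. (Explicitly, $x = h^m a^n$ and $y = h^m b^{-n}$, where $mp - nq = 1$.) Substituting these expressions and putting $t = s^{-1}$, we obtain
\begin{equation}\label{Eq:G}
G_{p,q} = \langle x, y, c, t \mid x^p = y^p, \ [x^p, c] = 1, \ [t,c] = x^{-q} y^q \rangle .
\end{equation}
This is the only presentation of $G_{p,q}$ used below. Two things can be read off from it. First, in any group,
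\begin{equation}\label{Eq:modp}
x^p = y^p \ \text{ implies that } \ x^{-k}y^k \ \text{ depends only on } k \bmod p .
\end{equation}
In particular $G_{p,q}$ depends only on $q \bmod p$. Second, write $\bar g$ for the class of $g$ in the abelianization. The relations become $p(\bar x - \bar y) = q(\bar x - \bar y) = 0$, that is, $\bar x = \bar y$. Hence $G_{p,q}^\ab$ is free abelian with basis $\bar x, \bar t, \bar c$.

\subsection{Plan and sources}

The three parts of the Theorem are proved independently.
\begin{enumerate}[label=(\Roman*)]
\item In \S\ref{Sec:quotients} we raise $x$ and $y$ to a suitable power in each finite quotient. This is the argument of \cite[\S2]{NB}, shortened by the new generators.
\item In \S\ref{Sec:fibre} we write down the monodromy. The fibre, and its splitting as $F_{2p-1} \ast \Z$, are those of \cite[\S3]{NB}, where they are found using Bass--Serre theory, the Kurosh subgroup theorem and an Euler characteristic count.
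\item In \S\ref{Sec:sign}, which contains the new argument, we show that any surjection from $G_{p,q}$ onto the group \eqref{Eq:fuchsian} kills $x^p$. Then (F2) and the abelianization locate the images of the generators well enough for the last relation of \eqref{Eq:G} to give $q \equiv \pm r$. Conjugacy classes of torsion elements also play a part at the end of \cite[\S4]{NB}, in the group $C_p \ast C_p \ast \Z$.
\end{enumerate}

Our approach is guided by Seifert fibre spaces. Making $x^p$ central in $G_{p,q}$ gives the fundamental group of a Seifert fibre space over the torus, with exceptional fibres of types $(p,q)$ and $(p,-q)$. These manifolds are among the profinitely indistinguishable examples of Hempel \cite{Hempel}; see also Wilkes \cite{Wilkes}. The elements $x$ and $y$ represent the exceptional fibres, and such generators appear in \cite[Lemma~4.2]{Hempel}. Passing to the Fuchsian quotient is the classical way to distinguish Seifert fibre spaces \cite{OVZ}, where it is combined with the description of isomorphisms between Fuchsian groups (see \cite{ZVC}). We do not use those results: a commutator calculation takes their place.

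\section{The finite quotients do not depend on $q$}\label{Sec:quotients}

\begin{proposition}
The groups $G_{p,q}$ and $G_{p,r}$ have the same finite quotients, and hence isomorphic profinite completions.
\end{proposition}

\begin{proof}
Let $Q$ be a finite quotient of $G_{p,r}$, and keep the names $x,y,c,t$ for the images of the generators. By the Chinese Remainder Theorem there is an integer $k$ with $kq \equiv r \pmod p$ and with $k \equiv 1$ modulo every prime that divides $|Q|$ but not $p$. Then $k$ is coprime to $|Q|$, so $x^k, y^k, c, t$ generate $Q$. These elements satisfy the relations of $G_{p,q}$: we have $x^{kp} = y^{kp}$ and $[x^{kp},c] = 1$, while $[t,c] = x^{-r}y^r = x^{-kq}y^{kq}$ by \eqref{Eq:modp}. So $Q$ is a quotient of $G_{p,q}$. The claim follows by symmetry and \S\ref{Subsec:profinite}.
\end{proof}

\section{The groups are mapping tori}\label{Sec:fibre}

\begin{proposition}
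The group $G_{p,q}$ is a semidirect product $F_{2p} \rtimes \Z$.
\end{proposition}

\begin{proof}
The group $N = \langle u_i, v_i \ (i \in \Z/p\Z) \mid u_0 u_1 \cdots u_{p-1} = 1 \rangle$ is free of rank $2p-1$. Adding $1$ to all indices permutes the relator cyclically, and so defines an automorphism of $N$. Let $A = N \rtimes \langle x \rangle$ be its mapping torus. Eliminating $u_i = x^i u_0 x^{-i}$ and $v_i = x^i v_0 x^{-i}$ for $0 < i < p$ gives
\[
A = \langle x, u_0, v_0 \mid (u_0 x)^p = x^p, \ [x^p, u_0] = [x^p, v_0] = 1 \rangle .
\]
Put $y = u_0 x$ and $c = v_0 x$. The relation $[x^p,u_0] = 1$ follows from $y^p = x^p$, so
\[
A = \langle x, y, c \mid x^p = y^p, \ [x^p, c] = 1 \rangle .
\]
As $x$, $y$ and $c$ agree modulo $N$, we have $A = N \rtimes \langle c \rangle$, and $w = x^{-q}y^q$ lies in $N$.

By \eqref{Eq:G}, we obtain $G_{p,q}$ from $A$ by adding a generator $t$ and the relation $ctc^{-1} = w^{-1}t$. Since $w \in N$, conjugation by $c$ on $N$ extends to an automorphism of $N \ast \langle t \rangle \cong F_{2p}$ sending $t$ to $w^{-1}t$. What we have just described is the standard presentation of the mapping torus of this automorphism. Thus $G_{p,q} = (N \ast \langle t \rangle) \rtimes \langle c \rangle$.
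\end{proof}

\section{The groups determine $q$ up to sign}\label{Sec:sign}

\begin{proposition}\label{Prop:sign}
There is an isomorphism $G_{p,q} \to G_{p,r}$ if and only if $q \equiv \pm r \pmod p$.
\end{proposition}

Replacing $x, y$ by $x^{-1}, y^{-1}$ in \eqref{Eq:G} shows that $G_{p,q} \cong G_{p,-q}$. Together with \eqref{Eq:modp}, this proves the ``if'' direction. For the rest of the section, fix an isomorphism $\Phi \colon G_{p,q} \to G_{p,r}$.

\subsection{The generators in a Fuchsian quotient}

Killing $x^p$ in $G_{p,r}$ gives the group
\[
\Gamma = \langle x, y, c, t \mid x^p = y^p = 1, \ [t,c] = x^{-r}y^r \rangle .
\]
Since $r$ is a unit modulo $p$, the elements $a = x^{-r}$ and $b = y^r$ generate $\langle x \rangle$ and $\langle y \rangle$. So $\Gamma$ is the group \eqref{Eq:fuchsian}, and (F1) and (F2) apply to it. Its abelianization is
\[
\Gamma^\ab = (\Z/p\Z)\,\bar x \oplus \Z\,\bar t \oplus \Z\,\bar c, \qquad \bar y = \bar x .
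\]
Let $X, Y, C, T \in \Gamma$ be the images of the generators $x,y,c,t$ of $G_{p,q}$ under $\Phi$ followed by the quotient map. They generate $\Gamma$ and satisfy
\begin{equation}\label{Eq:XYCT}
X^p = Y^p, \qquad [X^p, C] = 1, \qquad [T,C] = X^{-q}Y^q .
\end{equation}

\begin{lemma}\label{Lem:generators}
The following hold in $\Gamma$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $X^p = Y^p = 1$.
\item For some $\varepsilon = \pm 1$, each of $X$ and $Y$ is conjugate to $x^\varepsilon$ or to $y^\varepsilon$.
\item The images of $T$ and $C$ form a basis of $\Gamma^\ab / \langle \bar x \rangle = \Z\,\bar t \oplus \Z\,\bar c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The elements $X$, $Y$ and $C$ all commute with $X^p = Y^p$. If this element were non-trivial, then by (F1) they would lie in one cyclic subgroup, and $\Gamma$ would be generated by two elements. But $\Gamma^\ab$ needs three generators.

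(ii) The common class of $\Phi(x)$ and $\Phi(y)$ in $G_{p,r}^\ab \cong \Z^3$ belongs to a basis, because $\Phi$ is an isomorphism. By (i) its image in $\Gamma^\ab$ has finite order, so its $\bar t$- and $\bar c$-coordinates vanish. It is therefore $\varepsilon \bar x$ with $\varepsilon = \pm 1$, and so $\bar X = \bar Y = \varepsilon \bar x$ in $\Gamma^\ab$. By (i) and (F2), $X$ is conjugate to $x^k$ or $y^k$ for some $k$. Then $k \bar x = \varepsilon \bar x$ in $\Gamma^\ab$, so $k \equiv \varepsilon \pmod p$. The same applies to $Y$.

(iii) The images of $X$ and $Y$ in this copy of $\Z^2$ are trivial by (i), so those of $T$ and $C$ generate it.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop:sign}}

Let $H$ be the Heisenberg group modulo $p$, that is, the set $(\Z/p\Z)^3$ with the product
\[
(i,j,k)(i',j',k') = (i+i', \ j+j', \ k+k'+ij').
\]
The element $z = (0,0,1)$ is central of order $p$, and
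\begin{equation}\label{Eq:commutator}
[(i,j,k),(i',j',k')] = z^{ij' - ji'} .
\end{equation}
Hence there is a homomorphism $\theta \colon \Gamma \to H$ with
\[
\theta(x) = 1, \qquad \theta(y) = z, \qquad \theta(t) = (r,0,0), \qquad \theta(c) = (0,1,0),
\]
as both sides of the relation $[t,c] = x^{-r}y^r$ are sent to $z^r$. We apply $\theta$ to the last equation of \eqref{Eq:XYCT}.

For the left side, let $T$ and $C$ have images $i \bar t + j \bar c$ and $i' \bar t + j' \bar c$ in $\Gamma^\ab/\langle \bar x \rangle$. Then $\theta(T) = (ri, j, \ast)$ and $\theta(C) = (ri', j', \ast)$. Lemma~\ref{Lem:generators}(iii) gives $ij' - ji' = \pm 1$, so by \eqref{Eq:commutator}
\[
\theta([T,C]) = z^{\pm r}.
\]
For the right side, Lemma~\ref{Lem:generators}(ii) and the centrality of $z$ show that each of $\theta(X)$ and $\theta(Y)$ is $1$ or $z^\varepsilon$. Therefore
\[
\theta(X^{-q}Y^q) \in \{ 1, z^q, z^{-q} \}.
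\]
Since $z$ has order $p$ and $r \not\equiv 0 \pmod p$, comparing the two sides gives $q \equiv \pm r \pmod p$. This proves Proposition~\ref{Prop:sign}, and with it the Theorem. \qed

\begin{thebibliography}{DFPR82}

\bibitem[BP25]{BP}
M.~R. Bridson and P.~Piwek, \emph{Profinite rigidity for free-by-cyclic groups with centre}, J. Lond. Math. Soc. (2) \textbf{111} (2025), no.~6, Paper No. e70181.

\bibitem[BR20]{BR}
M.~R. Bridson and A.~W. Reid, \emph{Profinite rigidity, fibering, and the figure-eight knot}, What's next?---the mathematical legacy of William P. Thurston, Ann. of Math. Stud., vol. 205, Princeton Univ. Press, 2020, pp.~45--64.

\bibitem[BRW17]{BRW}
M.~R. Bridson, A.~W. Reid, and H.~Wilton, \emph{Profinite rigidity and surface bundles over the circle}, Bull. Lond. Math. Soc. \textbf{49} (2017), no.~5, 831--841.

\bibitem[DFPR82]{DFPR}
J.~D. Dixon, E.~W. Formanek, J.~C. Poland, and L.~Ribes, \emph{Profinite completions and isomorphic finite quotients}, J. Pure Appl. Algebra \textbf{23} (1982), no.~3, 227--231.

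\bibitem[Hem14]{Hempel}
J.~Hempel, \emph{Some 3-manifold groups with the same finite quotients}, preprint (2014), arXiv:1409.3509.

\bibitem[HK25]{HK}
S.~Hughes and M.~Kudlinska, \emph{On profinite rigidity amongst free-by-cyclic groups I: The generic case}, Proc. Lond. Math. Soc. (3) \textbf{130} (2025), no.~6, Paper No. e70059.

\bibitem[Kat92]{Katok}
S.~Katok, \emph{Fuchsian groups}, Chicago Lectures in Mathematics, University of Chicago Press, 1992.

\bibitem[NB26]{NB}
C.-F. Nyberg-Brodda, \emph{Free-by-cyclic groups are not relatively profinitely rigid}, preprint (2026), arXiv:2607.23780.

\bibitem[OVZ67]{OVZ}
P.~Orlik, E.~Vogt, and H.~Zieschang, \emph{Zur Topologie gefaserter dreidimensionaler Mannigfaltigkeiten}, Topology \textbf{6} (1967), 49--64.

\bibitem[Wil17]{Wilkes}
G.~Wilkes, \emph{Profinite rigidity for Seifert fibre spaces}, Geom. Dedicata \textbf{188} (2017), 141--163.

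\bibitem[ZVC80]{ZVC}
H.~Zieschang, E.~Vogt, and H.-D. Coldewey, \emph{Surfaces and planar discontinuous groups}, Lecture Notes in Math., vol. 835, Springer, 1980.

\end{thebibliography}

\end{document}
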